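\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Wl}{\tilde{W}^\lambda}
\newcommand{\J}{\mathsf{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[A Carrell-Peterson criterion for singular blocks]
{A Carrell-Peterson criterion for BGG resolutions in singular blocks of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

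\begin{abstract}
We characterize the simple modules with a BGG resolution in a singular block of
category $\cO$ by a signed count of edges in the Bruhat graph. The criterion involves
no Kazhdan-Lusztig polynomials. It also decides the existence of a resolution by
generalized Verma modules and standard maps in any block of parabolic category $\cO$.

In the second part of the paper we determine, in all types, the dominant singular
weights for which a BGG resolution exists. We also prove that, in contrast to the
regular case, the answer for arbitrary weights in type $A$ cannot be given by
finitely many forbidden patterns, even if mesh patterns are allowed.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Bernstein, Gelfand and Gelfand \cite{BGG} resolved each simple finite dimensional
module over a semi-simple complex Lie algebra by direct sums of Verma modules. A
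similar complex exists for every simple module in a regular block of category $\cO$.
Boe and Hunziker \cite{BH} showed that it is exact if and only if the corresponding
Schubert variety is rationally smooth. This can be decided without computing any
Kazhdan-Lusztig (KL) polynomial. One may count edges in the Bruhat graph, following
Carrell and Peterson \cite{Ca}, or look for finitely many forbidden patterns,
following \cite{LS,BP}.

Singular blocks were treated by Mazorchuk and Mr{\dj}en \cite{MM}. They attached a
complex to every simple module and proved that it is exact precisely when a family of
Kazhdan-Lusztig-Vogan (KLV) polynomials is trivial. Each of these polynomials is an
alternating sum of KL-polynomials, and the test was carried out by computer in ranks
up to four. Rational smoothness remains sufficient, but is no longer necessary. To our
knowledge, no general criterion avoiding KL-polynomials has been available.

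Our main result, Theorem~\ref{thm:main}, is such a criterion. Let $\lambda$ be a
dominant integral weight with stabilizer $W_\lambda$ in the Weyl group $W$, and let
$w$ be the longest element of its coset $wW_\lambda$. For $x\geq w$, define the
\emph{defect}
\begin{equation}\label{eq:defect}
d_w(x):=\#\{\text{reflections } t\ :\ w\leq tx<x\}-\big(l(x)-l(w)\big).
\end{equation}
We prove that \emph{the simple module $L(w\cdot\lambda)$ has a BGG resolution if and
only if}
\begin{displaymath}
\sum_{x\in C,\ x\geq w}(-1)^{l(x)}d_w(x)=0\qquad\text{for every coset }C\in W/W_\lambda .
\end{displaymath}
For regular $\lambda$ this is the Carrell-Peterson criterion. Theorem~\ref{thm:parabolic}
extends the result to resolutions with standard maps in blocks which are both singular
and parabolic. As an application, Theorem~\ref{thm:dominant} lists, in all types, the
dominant weights $\lambda$ for which $L(\lambda)$ has a BGG resolution. This question
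goes back to \cite{FM} and was answered in \cite{MM} only in low rank.

One would like to go further and obtain a finite list of forbidden patterns, as in
\cite{LS,BP}. We show that this is impossible already in type $A$. For each $r\geq3$,
we construct a weight whose coordinates take $r$ distinct values and which has no BGG
resolution, but which acquires one when all coordinates with any one value are deleted,
see Theorem~\ref{thm:family} and Corollary~\ref{cor:mesh}. Two questions are left open:
whether the criterion can be tested in time polynomial in the rank, and which modules
in parabolic blocks have resolutions with non-standard maps.

The method of differentiating the KL identity at $q=1$ and then using positivity is
that of Carrell and Peterson. What is added here is that the resulting identity
descends to cosets, where positivity still applies although the individual terms have
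signs. The descended identity is an inverse form of Jantzen's sum formula, whose
version for radical filtrations in singular and parabolic blocks is due to Hu and Xiao
\cite{HX}. For dominant weights our criterion reduces to an instance of Jantzen's
simplicity criterion \cite{Ja}.

Section~\ref{s2} fixes notation and states the results which we quote.
Section~\ref{s3} contains the combinatorial identities, and Section~\ref{s4} the main
theorem. Parabolic blocks are considered in Section~\ref{s5}, dominant weights in
Section~\ref{s6}, and patterns in type $A$ in Section~\ref{s7}.

\section{Setup}\label{s2}

Let $\mathfrak{g}$ be a semi-simple complex Lie algebra with a fixed triangular
decomposition. We write $\Phi\supset\Phi^+\supset\Pi$ for the sets of all, positive and
simple roots. The Weyl group $W$ has length function $l$, Bruhat order $\leq$, longest
element $w_0$ and set of reflections $T$. We abbreviate $l(x,y):=l(y)-l(x)$. A subset
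$I\subset\Pi$ generates a root subsystem $\Phi_I$ with Weyl group $W_I$. The indicator
function of a set $Z$ is denoted by $\one_Z$.

We write $\Delta(\mu)$, $\nabla(\mu)$ and $L(\mu)$ for the Verma, dual Verma and simple
modules of highest weight $\mu$, see \cite{Hu}. Fix an integral weight $\lambda$ which is
\emph{dominant}, meaning that $\langle\lambda+\rho,\alpha^\vee\rangle\geq0$ for
$\alpha\in\Pi$. Non-integral blocks reduce to this case by \cite{So2}. Let $S$ be the set
of simple roots orthogonal to $\lambda+\rho$, put $W_\lambda:=W_S$, and let $\Wl$ be the
set of longest representatives of $W/W_\lambda$. For $x\in W$, denote by $[x]$ the class
of $\Delta(x\cdot\lambda)$ in the Grothendieck group $[\cO_\lambda]$ of the block of
$\lambda$. It depends only on $xW_\lambda$, and the $[x]$ with $x\in\Wl$ form a basis.

For $w,x\in W$, put $Q_{w,x}:=P_{xw_0,ww_0}$, where $P$ denotes the KL-polynomial. Thus
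$Q_{w,x}(0)=1$ if $x\geq w$, and $Q_{w,x}=0$ otherwise. For $w,x\in\Wl$, put
\begin{align*}
X_w&:=\big\{y\in\Wl\ :\ [w,w_0]\cap yW_\lambda=\{y\}\big\},\\
e_j(w,x)&:=\dim\Ext^j_{\cO}\big(\Delta(x\cdot\lambda),L(w\cdot\lambda)\big),\\
p_{w,x}(q)&:=\sum_{j\geq0}e_j(w,x)\,q^{(l(w,x)-j)/2}.
\end{align*}
By \cite[Lemma~8]{MM}, the set $X_w$ is the support of the M\"obius function
$\mu^\lambda(w,-)$ of $\Wl$. The $p_{w,x}$ are the KLV-polynomials. We use the following
known results.

\begin{proposition}\label{prop:known}
Let $w,x\in\Wl$.
\begin{enumerate}[$($a$)$]
\item\label{known1} {\rm(\cite[Lemma~6]{MM})} If $x\notin X_w$, then
$[w,w_0]\cap xW_\lambda$ has as many elements of even length as of odd length.
\item\label{known2} {\rm(\cite{So1,Ir}, see \cite[Proposition~19]{MM})} We have
$p_{w,x}=\sum_{z\in W_\lambda}(-1)^{l(z)}Q_{w,xz}$.
\item\label{known3} {\rm(\cite[Theorems~16 and 20]{MM})} There is a complex
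$C_\bullet\to L(w\cdot\lambda)\to0$, the \emph{singular BGG complex}, in which $C_i$ is
the direct sum of the $\Delta(y\cdot\lambda)$ with $y\in X_w$ and $l(w,y)=i$. It is exact
if and only if $p_{w,y}=\one_{X_w}(y)$ for all $y\in\Wl$.
\end{enumerate}
\end{proposition}

Following \cite{MM}, we call $L(w\cdot\lambda)$ a \emph{Kostant module} if this complex
is exact. Claims~\eqref{known1} and \eqref{known2} give
\begin{equation}\label{eq:const}
e_{l(w,x)}(w,x)=p_{w,x}(0)=\one_{X_w}(x).
\end{equation}
Hence $L(w\cdot\lambda)$ is Kostant if and only if all $p_{w,x}$ are constant. Note also
that $p_{w,w}=1$, that $p_{w,x}=0$ unless $x\geq w$, and that $e_0(w,x)=0$ for $x\neq w$.

\section{Combinatorics of the Weyl group}\label{s3}

\subsection{The Jantzen operator}\label{s3.1}

Define a linear operator on $\mathbb{Z}W$ by
\begin{displaymath}
\J(x):=\sum_{t\in T,\ tx>x}(tx-x),
\end{displaymath}
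and let $\pr\colon\mathbb{Z}W\to[\cO_\lambda]$ be the linear map $x\mapsto[x]$.

\begin{lemma}\label{lem:descent}
The operator $\J$ descends along $\pr$ to an operator on $[\cO_\lambda]$, namely
\begin{equation}\label{eq:J}
\J[x]=\sum_{\beta\in\Phi^+,\ \langle x(\lambda+\rho),\beta^\vee\rangle>0}
\big([s_\beta x]-[x]\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\beta\in\Phi^+$, the inequality $s_\beta x>x$ means that $x^{-1}\beta\in\Phi^+$. It
holds if $\langle x(\lambda+\rho),\beta^\vee\rangle>0$ and fails if this number is
negative. If the number is zero, then $[s_\beta x]=[x]$. So $\pr\J(x)$ is the right hand
side of \eqref{eq:J}, which depends only on $xW_\lambda$.
\end{proof}

For $x,y\in\Wl$, write $x\rightsquigarrow y$ if $tx\in yW_\lambda$ for some $t\in T$
with $tx>x$. Then $x<y$. Moreover, $t$ is unique, since
$x(\lambda+\rho)-y(\lambda+\rho)$ is a non-zero multiple of its root. Put
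$\J_w:=\J+l(w_0)-l(w)$. There are $l(w_0)-l(x)$ reflections $t$ with $tx>x$, so
\begin{align}
\J_w(x)&=l(w,x)\,x+\sum_{t\in T,\ tx>x}tx&&\text{for }x\in W,\label{eq:Jw1}\\
\J_w[x]&=l(w,x)\,[x]+\sum_{y\,:\,x\rightsquigarrow y}[y]&&\text{for }x\in\Wl.\label{eq:Jw2}
\end{align}

\subsection{Derivatives of KLV-polynomials}\label{s3.2}

The following identity is well known, cf.\ \cite{Ca}.

\begin{lemma}\label{lem:regular}
For $w,y\in W$, we have
\begin{displaymath}
l(w,y)\,Q_{w,y}(1)-2Q_{w,y}'(1)=\sum_{t\in T,\ ty<y}Q_{w,ty}(1).
\end{displaymath}
\end{lemma}

\begin{proof}
By \cite{KL}, we have $q^{l(a,b)}P_{a,b}(q^{-1})=\sum_cR_{a,c}(q)P_{c,b}(q)$. The
$R$-polynomials satisfy $R_{a,c}(1)=\delta_{a,c}$. Further, $R'_{a,c}(1)$ equals $1$ if
$c=ta>a$ for some $t\in T$, and $0$ otherwise, see \cite[Chapter~5, Exercise~35]{BB}.
Differentiation at $q=1$ gives
\begin{displaymath}
l(a,b)P_{a,b}(1)-P'_{a,b}(1)=P'_{a,b}(1)+\sum_{t\in T,\ ta>a}P_{ta,b}(1).
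\end{displaymath}
Now take $a=yw_0$ and $b=ww_0$.
\end{proof}

\begin{lemma}\label{lem:singular}
For $w,y\in\Wl$, we have
\begin{displaymath}
\sum_{j}j\,e_j(w,y)=\sum_{x\,:\,x\rightsquigarrow y}(-1)^{l(x,y)-1}\,p_{w,x}(1).
\end{displaymath}
\end{lemma}

\begin{proof}
Reflections have odd length. So, by \eqref{eq:Jw1}, Lemma~\ref{lem:regular} says that
\begin{displaymath}
\J_w\Big(\sum_{x\in W}(-1)^{l(w,x)}Q_{w,x}(1)\,x\Big)
=2\sum_{x\in W}(-1)^{l(w,x)}Q'_{w,x}(1)\,x .
\end{displaymath}
Applying $\pr$, and using Lemma~\ref{lem:descent} and
Proposition~\ref{prop:known}\eqref{known2}, we obtain
\begin{displaymath}
\J_w\Big(\sum_{x\in\Wl}(-1)^{l(w,x)}p_{w,x}(1)\,[x]\Big)
=2\sum_{x\in\Wl}(-1)^{l(w,x)}p'_{w,x}(1)\,[x].
\end{displaymath}
Compare the coefficients of $[y]$ by means of \eqref{eq:Jw2}. This shows that the right
hand side in the lemma equals $l(w,y)\,p_{w,y}(1)-2p'_{w,y}(1)$. By the definition of
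$p_{w,y}$, this number is $\sum_jj\,e_j(w,y)$.
\end{proof}

\subsection{Defects}\label{s3.3}

Fix $w\in\Wl$. For $Z\subset\Wl$ and $y\in\Wl$, set
\begin{displaymath}
\chi_Z:=\sum_{x\in Z}(-1)^{l(w,x)}[x],\qquad
D_Z(y):=\sum_{x\in Z,\ x\rightsquigarrow y}(-1)^{l(x,y)-1}\ -\ l(w,y)\one_Z(y).
\end{displaymath}
Thus $\chi_{X_w}$ is the Euler characteristic of $C_\bullet$. From \eqref{eq:Jw2} we get
\begin{equation}\label{eq:JD}
\J_w\chi_Z=-\sum_{y\in\Wl}(-1)^{l(w,y)}D_Z(y)\,[y].
\end{equation}

\begin{lemma}\label{lem:defect}
For $y\in\Wl$ and $d_w$ as in \eqref{eq:defect}, we have
\begin{displaymath}
D_{X_w}(y)=\sum_{x\in yW_\lambda,\ x\geq w}(-1)^{l(x,y)}d_w(x).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $\xi:=\sum_{x\geq w}(-1)^{l(w,x)}x\in\mathbb{Z}W$. By
Proposition~\ref{prop:known}\eqref{known1}, $\pr\xi=\chi_{X_w}$. By \eqref{eq:Jw1},
$\J_w\xi=-\sum_{x\geq w}(-1)^{l(w,x)}d_w(x)\,x$. Apply $\pr$ and compare with
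\eqref{eq:JD}.
\end{proof}

\section{Exactness without KLV-polynomials}\label{s4}

\subsection{The criterion}\label{s4.1}

The numbers $D_Z(y)$ are signed sums. The next statement shows that they are
nevertheless positive at the first place where exactness fails.

\begin{proposition}\label{prop:step}
Let $w\in Z\subset X_w$ and $y\in\Wl$. Assume that $p_{w,x}=\one_Z(x)$ for all
$x\in\Wl$ with $x<y$. Then
\begin{displaymath}
D_Z(y)=\sum_jj\,e_j(w,y)-l(w,y)\one_Z(y)\geq0,
\end{displaymath}
and $D_Z(y)=0$ if and only if $p_{w,y}=\one_Z(y)$.
\end{proposition}

\begin{proof}
The formula follows from Lemma~\ref{lem:singular}. For $y=w$, we have $D_Z(w)=0$ and
$p_{w,w}=1$. Let $y\neq w$, so that $e_0(w,y)=0$. If $y\notin Z$, then $D_Z(y)$ is the
sum of all $j\,e_j(w,y)$ with $j\geq1$, and it vanishes exactly when $p_{w,y}=0$. If
$y\in Z$, then $e_{l(w,y)}(w,y)=1$ by \eqref{eq:const}. Hence $D_Z(y)$ is the same sum
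without the term $j=l(w,y)$, and it vanishes exactly when $p_{w,y}=1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $w\in\Wl$. The following conditions are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{main1} The singular BGG complex of $L(w\cdot\lambda)$ is exact.
\item\label{main2} For every coset $C\in W/W_\lambda$, we have
$\sum_{x\in C,\ x\geq w}(-1)^{l(x)}d_w(x)=0$.
\item\label{main3} For every $y\in\Wl$, we have
\begin{displaymath}
\sum_{x\in X_w,\ x\rightsquigarrow y}(-1)^{l(x,y)-1}=
\begin{cases}l(w,y),&\text{if }y\in X_w;\\0,&\text{otherwise.}\end{cases}
\end{displaymath}
\item\label{main4} For some set $Z$ with $w\in Z\subset X_w$, the class $\chi_Z$ is an
eigenvector of $\J$.
\item\label{main5} We have $\chi_{X_w}=[L(w\cdot\lambda)]$ in $[\cO_\lambda]$.
\end{enumerate}
If these conditions hold, then the set $Z$ in \eqref{main4} equals $X_w$.
\end{theorem}

\begin{proof}
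Claim~\eqref{main3} says that $D_{X_w}=0$. So it is equivalent to claim~\eqref{main2}
by Lemma~\ref{lem:defect}, and it implies claim~\eqref{main4} by \eqref{eq:JD}. It
follows from claim~\eqref{main1} by Propositions~\ref{prop:known}\eqref{known3} and
\ref{prop:step}.

Assume claim~\eqref{main4}. The coefficient of $[w]$ is $1$ in $\chi_Z$ and $0$ in
$\J_w\chi_Z$. Hence $\J_w\chi_Z=0$, that is, $D_Z=0$. Proposition~\ref{prop:step} and
induction on $l(y)$ now give $p_{w,y}=\one_Z(y)$ for all $y\in\Wl$. Then $Z=X_w$ by
\eqref{eq:const}, and claim~\eqref{main1} follows.

Finally, $[L(w\cdot\lambda)]=\sum_{x\in\Wl}(-1)^{l(w,x)}p_{w,x}(1)[x]$. By
\eqref{eq:const}, claim~\eqref{main5} therefore says that $p_{w,x}(1)=p_{w,x}(0)$ for
all $x$. As the coefficients of $p_{w,x}$ are non-negative, this is equivalent to
claim~\eqref{main1}.
\end{proof}

The same induction locates the obstruction to exactness.

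\begin{corollary}\label{cor:local}
The minimal $y\in\Wl$ for which $p_{w,y}$ is not constant are exactly the minimal $y$
for which $D_{X_w}(y)\neq0$. For such $y$, we have
$D_{X_w}(y)=\sum_{j<l(w,y)}j\,e_j(w,y)>0$.
\end{corollary}

\subsection{Using the criterion}\label{s4.2}

An element $x\in\Wl$ lies in $X_w$ if and only if $x\geq w$ and $xs_\alpha\not\geq w$
for all $\alpha\in S$. The sum in Theorem~\ref{thm:main}\eqref{main3} has at most
$|\Phi^+|$ terms. So non-exactness always has a certificate, a single element $y$, which
can be checked by at most $(|\Phi^+|+1)(|S|+1)$ comparisons with $w$.

\begin{example}\label{ex:A3}
Let $\lambda+\rho=(2,1,1,0)$ in type $A_3$, and let $w=s_2$. Writing $x(\lambda+\rho)$
in place of $x$, we have $X_w=\{2110,1210,2101,1201\}$. For $y=1021$, the only
$x\in X_w$ with $x\rightsquigarrow y$ is $1201$. Hence $L(\lambda)$ is not Kostant, in
agreement with the tables in \cite[Section~7]{MM}.
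\end{example}

\section{Singular blocks of parabolic category $\cO$}\label{s5}

Let $I\subset\Pi$, and let $\cO^I$ be the corresponding parabolic category. Call
$x\in\Wl$ \emph{$I$-dominant} if $\langle x(\lambda+\rho),\alpha^\vee\rangle>0$ for all
$\alpha\in I$. This means that $L(x\cdot\lambda)\in\cO^I$. Let $\Delta^I(x\cdot\lambda)$
be the largest quotient of $\Delta(x\cdot\lambda)$ in $\cO^I$. It is zero unless $x$ is
$I$-dominant, in which case it is the generalized Verma module. In that case, inducing
the BGG resolution from the Levi subalgebra gives a resolution of
$\Delta^I(x\cdot\lambda)$ with $i$-th term
\begin{equation}\label{eq:levi}
\bigoplus_{z\in W_I,\ l(z)=i}\Delta(zx\cdot\lambda).
\end{equation}

A homomorphism of generalized Verma modules is \emph{standard} if it is induced by a
homomorphism of Verma modules. A \emph{standard resolution} in $\cO^I$ is a finite
resolution by finite direct sums of modules $\Delta^I(x\cdot\lambda)$ in which all
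components of the differentials are standard, possibly zero. For $I=\varnothing$, this
is an arbitrary finite resolution by finite direct sums of Verma modules in
$\cO_\lambda$. The next proof is close to \cite[Proposition~29]{MM} in its use of gradings.

\begin{theorem}\label{thm:parabolic}
Let $w\in\Wl$ be $I$-dominant. Then $L(w\cdot\lambda)$ has a standard resolution in
$\cO^I$ if and only if the conditions of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
Assume that a standard resolution exists. We use the Koszul grading on $\cO_\lambda$,
and write $v$ for the grading shift in the Grothendieck group. Let
$\boldsymbol{\Delta}(x)$ and $\mathbf{L}(x)$ be the graded lifts of
$\Delta(x\cdot\lambda)$ and $L(x\cdot\lambda)$ with head in degree $l(x)$. By
\cite[Theorem~3.11.4]{BGS}, see also \cite[Section~3]{HX}, we have
\begin{equation}\label{eq:graded}
[\mathbf{L}(x)]=\sum_{y\in\Wl}(-1)^{l(x,y)}p_{x,y}(v^{-2})\,[\boldsymbol{\Delta}(y)]
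\qquad\text{for }x\in\Wl.
\end{equation}
If $y$ covers $x$ in $\Wl$, then $l(x,y)=1$ and $p_{x,y}=1$. Inverting
\eqref{eq:graded}, we see that $L(y\cdot\lambda)$ occurs in $\boldsymbol{\Delta}(x)$
only in degree $l(y)$. So the embedding
$\boldsymbol{\Delta}(y)\to\boldsymbol{\Delta}(x)$ has degree zero. Every homomorphism
between Verma modules is a multiple of a composition of such embeddings, so it has
degree zero as well.

It follows that both \eqref{eq:levi} and the given resolution lift to graded complexes
whose terms are direct sums of the $\boldsymbol{\Delta}(x)$, respectively of their
graded quotients. Taking Euler characteristics, we find that some $v^k[\mathbf{L}(w)]$
is an integer linear combination of the $[\boldsymbol{\Delta}(x)]$. By
\eqref{eq:graded}, $k=0$ and all $p_{w,y}$ are constant. Hence $L(w\cdot\lambda)$ is
Kostant.

Conversely, let $C_\bullet\to L(w\cdot\lambda)$ be the exact singular BGG complex. Let
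$\overline{C}_\bullet$ be its termwise largest quotient in $\cO^I$. The differentials of
$\overline{C}_\bullet$ are standard, and the augmentation factors as
$C_\bullet\to\overline{C}_\bullet\to L(w\cdot\lambda)$. We show that the cone $K$ of the
second map is acyclic.

Let $y$ be $I$-dominant. For each $x$, the kernel of
$\Delta(x\cdot\lambda)\to\Delta^I(x\cdot\lambda)$ is resolved by Verma modules whose
parameters are not $I$-dominant. This is trivial if $x$ is not $I$-dominant, and follows
from \eqref{eq:levi} otherwise. The functor
$\RHom_{\cO}(-,\nabla(y\cdot\lambda))$ kills these Verma modules, so it sends
$C_\bullet\to\overline{C}_\bullet$ to an isomorphism. Therefore
$\RHom_{\cO}(K,\nabla(y\cdot\lambda))=0$.

Suppose that $K$ has non-zero homology. Choose $y$ minimal such that $L(y\cdot\lambda)$
is a composition factor of the homology. Then $y$ is $I$-dominant. For any composition
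factor $L(x\cdot\lambda)$, the space
$\Ext^j_{\cO}(L(x\cdot\lambda),\nabla(y\cdot\lambda))$ has dimension $e_j(x,y)$. By
minimality, this is non-zero exactly when $x=y$ and $j=0$. Hence
$\RHom_{\cO}(K,\nabla(y\cdot\lambda))\neq0$, a contradiction.
\end{proof}

\begin{remark}
For $I\neq\varnothing$, the word ``standard'' cannot be dropped. In Example~\ref{ex:A3},
take $I=\{\alpha_1,\alpha_3\}$. The only $I$-dominant elements are $2110$ and $1021$. So
the radical of $\Delta^I(\lambda)$ is a direct sum of copies of the other generalized
Verma module, which is simple. Thus $L(\lambda)$ has a resolution in $\cO^I$, although
it is not Kostant.
\end{remark}

\section{Dominant highest weights}\label{s6}

In this section $I:=\Pi\setminus S$, and $w$ is the longest element of $W_\lambda$, so
that $L(w\cdot\lambda)=L(\lambda)$. By \cite[Proposition~18]{MM}, we have $X_w=W_Iw$.
Hence $\chi_{X_w}=[\Delta^I(\lambda)]$. By Theorem~\ref{thm:main}\eqref{main5},
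$L(\lambda)$ is Kostant if and only if $\Delta^I(\lambda)$ is simple. Let $V_I$ and $V_S$
be the real spans of $I$ and $S$. Write each root as $\beta=\beta_I+\beta_S$ according to
the decomposition $V_I\oplus V_S$.

\begin{proposition}\label{prop:planes}
The module $L(\lambda)$ is Kostant if and only if, for every root $\beta$, both
$\beta_I$ and $\beta_S$ are multiples of roots.
\end{proposition}

\begin{proof}
For $g\in W$, put $\theta(g):=\sum_{x\in W_I}(-1)^{l(x)}[xg]$, so that
$\chi_{X_w}=\theta(e)$. Let $M:=\Phi^+\setminus(\Phi_I\cup\Phi_S)$. We compute
$\J\theta(e)$ from \eqref{eq:J}. A root $\beta\in\Phi_I\cap\Phi^+$ contributes
$-\theta(e)$, as one sees by pairing $x$ with $s_\beta x$. The other positive roots are
permuted by $W_I$. Substituting $\gamma=x^{-1}\beta$ for these, we get
\begin{displaymath}
\J\theta(e)=-\big(|\Phi_I\cap\Phi^+|+|M|\big)\theta(e)+R,\qquad
R:=\sum_{\gamma\in M}\theta(s_\gamma).
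\end{displaymath}
For $\gamma\in M$, the vector $s_\gamma(\lambda+\rho)-(\lambda+\rho)$ is not in $V_I$.
So $[e]$ does not occur in $R$. By Theorem~\ref{thm:main}, $L(\lambda)$ is Kostant if
and only if $R=0$.

Assume $R=0$, and let $\beta\in M$. The term $[s_\beta]$ of $\theta(s_\beta)$ must
cancel. Hence there are $\gamma\in M$ and $x\in W_I$ of odd length such that
$y:=s_\beta xs_\gamma\in W_S$. Then $y$ has odd length too, and
$x^{-1}y=s_{x^{-1}\beta}\,s_\gamma$. If a vector $a$ satisfies $xa=ya$, then
$xa-a=ya-a\in V_I\cap V_S=0$. So the fixed space of $x^{-1}y$ is the intersection of
those of $x$ and $y$. Taking orthogonal complements, we obtain
\begin{displaymath}
\im(x-1)\oplus\im(y-1)=\im(x^{-1}y-1)\subset\mathbb{R}\,x^{-1}\beta+\mathbb{R}\gamma .
\end{displaymath}
Both summands on the left are non-zero. Therefore both are lines and the inclusion is an
equality. Thus $x=s_\alpha$ and $y=s_\sigma$ for some $\alpha\in\Phi_I$ and
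$\sigma\in\Phi_S$, and $x^{-1}\beta$ lies in $\mathbb{R}\alpha+\mathbb{R}\sigma$. Then so
does $\beta$. This proves the condition for $\beta\in M$. For roots in
$\Phi_I\cup\Phi_S$ it is trivial.

Conversely, assume the condition. Then each $\gamma\in M$ lies in a unique plane
$\mathbb{R}\alpha+\mathbb{R}\sigma$ with $\alpha\in\Phi_I$ and $\sigma\in\Phi_S$. The
roots in such a plane define a dihedral group. The map $t\mapsto s_\alpha ts_\sigma$
permutes its reflections and swaps $s_\alpha$ with $s_\sigma$. Hence it permutes the
$s_\gamma$ with $\gamma\in M$ in this plane. Since
$\theta(s_\alpha ts_\sigma)=-\theta(t)$, we get $R=-R$.
\end{proof}

The condition can be checked separately on each simple summand of $\mathfrak{g}$. We use
the Bourbaki numbering of simple roots.

\begin{theorem}\label{thm:dominant}
Let $\mathfrak{g}$ be simple and $\varnothing\neq S\neq\Pi$. Then $L(\lambda)$ has a BGG
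resolution exactly in the following cases:
\begin{enumerate}[$($a$)$]
\item type $A_n$, with $S=\{\alpha_1,\dots,\alpha_k\}$ or
$S=\{\alpha_k,\dots,\alpha_n\}$ for some $k$;
\item type $B_n$ or $C_n$, with $S=\{\alpha_1\}$ or $S=\{\alpha_2,\dots,\alpha_n\}$;
\item type $G_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We test the condition of Proposition~\ref{prop:planes}. The sum of all simple roots is a
root, and every root has connected support. So the condition forces $S$ and $I$ to be
connected. We may thus assume that they arise by cutting one edge of the Dynkin diagram.
In types $A_n$ and $G_2$ the condition then clearly holds.

The condition depends only on the lines spanned by roots, so $C_n$ reduces to $B_n$. Cut
$B_n$ between $\alpha_k$ and $\alpha_{k+1}$. If $k\geq2$, then the highest root has the
component $\alpha_1+2\alpha_2+\dots+2\alpha_k$, which is not a multiple of a root. If
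$k=1$, then the positive roots involving $\alpha_1$ are $\varepsilon_1$ and
$\varepsilon_1\pm\varepsilon_j$. Subtracting $\alpha_1=\varepsilon_1-\varepsilon_2$ from
them gives $0$, $\varepsilon_2$, $2\varepsilon_2$ or $\varepsilon_2\pm\varepsilon_j$ with
$j\geq3$. So the condition holds.

In types $D$ and $E$, take the path which starts with the cut edge and ends at the
branch node, and add the two other neighbors of that node. This is a subdiagram of type
$D_m$, with $m\geq4$, cut at its first edge. Its highest root
$\varepsilon_1+\varepsilon_2$ has the component $2\varepsilon_2$, which is not a
multiple of a root.

In type $F_4$, the highest root has coefficients $(2,3,4,2)$. For the three possible
cuts it has a component with coefficients $(3,4,2)$, $(2,3)$ or $(2,3,4)$, in a
subsystem of type $C_3$, $A_2$ or $B_3$, respectively. These vectors are primitive and
have a coefficient larger than $2$, so they are not multiples of roots.
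\end{proof}

By \cite[Theorem~35]{MM}, the same list describes when the simple object indexed by the
longest element of $W_\lambda$ has a BGG resolution in the corresponding
$\mathcal{S}$-subcategory of $\cO$. The case $|S|=1$ is the one considered in \cite{FM}.

\section{Patterns in type $A$}\label{s7}

\subsection{Words}\label{s7.1}

For $\mathfrak{g}=\mathfrak{sl}_n$, we record an integral weight $\mu$ as the word
$u=u_1\cdots u_n$ of the integer coordinates of $\mu+\rho$. We call $u$ \emph{Kostant} if
$L(\mu)$ is. By Theorem~\ref{thm:main}, this depends only on the relative order of the
letters. A word in a single letter is Kostant. A word with distinct letters is Kostant if
and only if it avoids $3412$ and $4231$, by \cite{BH,LS}.

A \emph{labeling} of a word $y$ is a permutation $\pi\in S_n$ such that $y_i<y_j$ implies
$\pi_i<\pi_j$. Let $\st(y)$ be the labeling which increases from left to right on equal
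letters. The bijection $x\mapsto x(n,\dots,2,1)$ from $W$ to permutations in one-line
notation reverses the Bruhat order. It sends each coset to the set of labelings of a word
$y$, and the longest element of that coset to $\st(y)$. Hence $X_w$ becomes the set
\begin{displaymath}
Y(u):=\{y\ :\ \st(y)\text{ is the one and only labeling }\pi\text{ of }y
\text{ with }\pi\leq\st(u)\},
\end{displaymath}
where $y$ runs over the rearrangements of $u$.

An \emph{inversion} of $y$ is a pair $i<j$ with $y_i>y_j$. Let $y^{(ij)}$ be the result
of swapping these two entries, and let $\inv(y)$ be the number of inversions. The length
of the element of $\Wl$ corresponding to $y$ is $\binom n2-\inv(y)$. The relation
$\rightsquigarrow$ is the swap of an inversion, and $\J y=\sum(y^{(ij)}-y)$, summed over
inversions. We write $\chi(u)$ for $\chi_{X_w}$.

Recall from \cite[Sections~2.1 and 2.6]{BB} that $\pi\leq\pi'$ if and only if
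$\rk_\pi(i,j)\leq\rk_{\pi'}(i,j)$ for all $i,j$, where
$\rk_\pi(i,j):=\#\{k\leq i:\pi_k>j\}$. Suppose that $u$ is cut into consecutive strictly
decreasing \emph{blocks}, and cut its rearrangements at the same places. For
$\pi'=\st(u)$, it is then enough to test those $i$ at which a block ends. In particular,
the set $\{\pi\leq\st(u)\}$ is stable under permutations of positions within blocks.
Since $\chi(u)$ is the image of the signed sum of this set, $\chi(u)$ is antisymmetric
under such permutations. So each block of a word in $Y(u)$ has distinct letters, and may
be rearranged without leaving $Y(u)$.

\begin{lemma}\label{lem:link}
Let $y$ be a rearrangement of $u$ with $\st(y)\leq\st(u)$. Then $y\in Y(u)$ if and only
if the following holds. For every letter $g$ and every $k\geq1$ smaller than the
multiplicity of $g$, there is $i$ such that the prefixes of length $i$ of $u$ and of $y$
both contain exactly $k$ copies of $g$, and contain the same number of letters larger
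than $g$.
\end{lemma}

\begin{proof}
The labelings of $y$ which lie below $\st(u)$ form a lower set in the coset. So
$y\in Y(u)$ if and only if, for all $g$ and $k$, exchanging in $\st(y)$ the labels $j$
and $j+1$ of the $k$-th and $(k+1)$-st copies of $g$ gives a permutation which is not
below $\st(u)$.

Let $a_y$ and $b_y$ count the letters $>g$ and $=g$ in the prefix of length $i$ of $y$,
and define $a_u$ and $b_u$ likewise. The exchange raises $\rk(i,j)$ by one for those $i$
with $b_y=k$, and changes no other rank. For such $i$ we have $\rk_{\st(y)}(i,j)=a_y$ and
$\rk_{\st(u)}(i,j)=a_u+\max(0,b_u-k)$. We know that $a_y\leq a_u$ and
$a_y+b_y\leq a_u+b_u$. So the two ranks are equal if and only if $a_y=a_u$ and $b_u=k$.
\end{proof}

\subsection{A construction of Kostant words}\label{s7.2}

Fix a threshold, call the letters above it \emph{high} and the others \emph{low}, and
write $y^+$ and $y^-$ for the subwords of high and of low letters of $y$.

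\begin{lemma}\label{lem:level}
Let $u=B_1\cdots B_s$ with strictly decreasing blocks $B_i$. Assume that, for all $i<j$,
the block $B_i$ has no high letter, or $B_i$ contains every low letter of $u$, or $B_j$
contains every high letter of $u$. If $u^+$ and $u^-$ are Kostant, then so is $u$.
\end{lemma}

\begin{proof}
Call a rearrangement $y$ of $u$ \emph{balanced} if each of its blocks has as many high
letters as the corresponding block of $u$. Let $Z$ be the set of balanced $y$ with
$y^+\in Y(u^+)$ and $y^-\in Y(u^-)$. A labeling $\pi$ of a balanced $y$ amounts to a pair
of labelings $\pi^\pm$ of $y^\pm$. At the ends of blocks, the rank inequalities for
$\pi\leq\st(u)$ are those for $\pi^+\leq\st(u^+)$ together with those for
$\pi^-\leq\st(u^-)$. Hence $u\in Z\subset Y(u)$.

For a word $y$ cut into blocks, let $\theta(y)$ be the signed sum of its rearrangements
within blocks. It is zero if some block has a repeated letter. Define a bilinear product
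by $\theta(y^+)\wedge\theta(y^-):=\theta(y)$, where $y$ is the blockwise concatenation of
$y^+$ and $y^-$. For balanced $y$ with strictly decreasing blocks, the number
$N:=\inv(y)-\inv(y^+)-\inv(y^-)$ does not depend on $y$. By antisymmetry, it follows that
$\chi_Z=\chi(u^+)\wedge\chi(u^-)$.

For such $y$ we have
\begin{displaymath}
\J\theta(y)=-\inv(y)\,\theta(y)+\sum\theta(y^{(pq)}),
\end{displaymath}
where the sum is over the inversions $(p,q)$ of $y$ which join different blocks. Indeed,
two letters in one block contribute $-\theta(y)$. Two letters in different blocks form an
inversion either in all terms of $\theta(y)$ or in none.

Suppose that $y_p$ is a high letter in block $i$, and $y_q$ is a low letter in block
$j>i$. Since $y$ is balanced and its blocks have distinct letters, the assumption shows
that block $i$ of $y$ contains every low letter, or block $j$ contains every high letter.
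In both cases $\theta(y^{(pq)})=0$. Therefore
\begin{displaymath}
\J\chi_Z=\J\chi(u^+)\wedge\chi(u^-)+\chi(u^+)\wedge\J\chi(u^-)-N\chi_Z .
\end{displaymath}
By Theorem~\ref{thm:main}, $\chi(u^+)$ and $\chi(u^-)$ are eigenvectors of $\J$. Hence so
is $\chi_Z$, and $u$ is Kostant by Theorem~\ref{thm:main}\eqref{main4}.
\end{proof}

\begin{example}
Take $u=42\,|\,431$, with $4$ as the only high letter. The words $44$ and $231$ are
Kostant, hence so is $u$, although it contains $4231$ as a subword.
\end{example}

\subsection{Obstructions with arbitrarily many letters}\label{s7.3}

Fix $r\geq3$. For $2\leq m\leq r$, consider the blocks
\begin{displaymath}
A_m:=(m,\,m-2,\,m-3,\,\dots,\,1),\qquad E:=(r-1,\,r-2,\,\dots,\,1),
\end{displaymath}
so that $A_2=(2)$ and $A_3=(3,1)$. Put $u^{(r)}:=A_rA_{r-1}\cdots A_2E$. For instance,
\begin{displaymath}
u^{(3)}=31|2|21,\qquad u^{(4)}=421|31|2|321,\qquad u^{(5)}=5321|421|31|2|4321 .
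\end{displaymath}

\begin{theorem}\label{thm:family}
For every $r\geq3$, the following holds:
\begin{enumerate}[$($a$)$]
\item\label{fam1} The word $u^{(r)}$ is not Kostant.
\item\label{fam2} For every non-empty proper subset $\Sigma\subset\{1,\dots,r\}$, the
subword of $u^{(r)}$ formed by all its letters in $\Sigma$ is Kostant.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with claim~\eqref{fam2} and use induction on $|\Sigma|$, the case $|\Sigma|=1$
being trivial. It is enough to find a threshold which splits $\Sigma$ properly and to
which Lemma~\ref{lem:level} applies. We use the restrictions of the blocks $A_m$ and $E$.

{\bf Case~1.} There is $g\notin\Sigma$ with $\min\Sigma<g<\max\Sigma$. Take $g$ as the
threshold. If $A_m$ has a high letter, then $m\geq g+1$, so $A_m$ contains every low
letter. The block $E$ comes last, so the lemma applies.

{\bf Case~2.} $\Sigma=\{a,a+1,\dots,b\}$ with $a\geq2$. Let $a$ be the only low letter.
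The restriction of $A_{a+1}A_a$ is $(a+1,a)$, and we treat it as one block. Then every
non-empty block contains $a$.

{\bf Case~3.} $\Sigma=\{1,\dots,b\}$ with $b<r$. Let $1$ be the only low letter. The only
block without $1$ is $A_2$. It is followed only by $E$, which contains all of $\Sigma$.

We turn to claim~\eqref{fam1}. Write $u:=u^{(r)}$, and let $N$ be the length of
$A_r\cdots A_2$.

{\bf Step~1.} \emph{The last block of any $y\in Y(u)$ is a rearrangement of $E$.}
We may assume that this block is strictly decreasing. It is then $(r,\dots,1)$ with one
letter $g$ omitted, and we have to show that $g=r$.

Suppose that $2\leq g<r$. Apply Lemma~\ref{lem:link} to the last two copies of $g$, and
consider the suffixes after the resulting position $i$. Each contains exactly one $g$.
The last block of $y$ has no $g$, so $i<N$. Hence the suffix of $y$ has at least $r-g$
letters larger than $g$. The suffix of $u$ starts after the first letter of $A_g$, so it
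has only the $r-g-1$ such letters which lie in $E$. This is a contradiction.

Suppose that $g=1$. Apply Lemma~\ref{lem:link} to the last two copies of $2$. As $u_N=2$,
we have $i\geq N$. So the suffixes of $u$ and $y$ are $(m,\dots,1)$ and $(m+1,\dots,2)$
for some $m\geq2$. They have different numbers of letters larger than $2$, which is again
a contradiction.

{\bf Step~2.} \emph{The set $Y(u)$ contains the word}
\begin{displaymath}
z:=(r-1,\dots,1)\,(r-2,\dots,1)\cdots(2,1)\,(r)\,E .
\end{displaymath}
This word is obtained from $u$ by swapping the letter $r$ successively with the first
letters of $A_{r-1},\dots,A_2$. These are swaps of inversions, so $\st(z)\leq\st(u)$. We
check Lemma~\ref{lem:link} for two consecutive copies of a letter $g$ in $u$. The earlier
copy lies either in $A_g$ or in some $A_m$ with $m\geq g+2$. In the first case take
$i=N$, where the two prefixes are rearrangements of each other. In the second case take
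for $i$ the end of $A_m$. Up to rearrangement, the prefix of $z$ is then that of $u$ with
$r$ replaced by $m-1$, and both of these letters exceed $g$.

{\bf Step~3.} Let $y$ be obtained from $z$ by swapping $r$ with the last letter $1$. Then
$z\rightsquigarrow y$, and $y\notin Y(u)$ by Step~1. Let $z'\in Y(u)$ satisfy
$z'\rightsquigarrow y$. By Step~1, $z'$ arises from $y$ by swapping the final $r$ with a
letter $1$ in one of the first $N$ positions. Such a letter is either at position $N$ or
at the end of the block corresponding to some $A_m$ with $m\geq3$. In the second case,
the prefix of $z'$ ending there has more letters larger than $1$ than the prefix of $u$
of the same length. This contradicts $\st(z')\leq\st(u)$. Hence $z'=z$.

So the sum in Theorem~\ref{thm:main}\eqref{main3} for this $y$ has exactly one term,
while $y\notin Y(u)$. Therefore $u$ is not Kostant.
\end{proof}

\subsection{Mesh patterns}\label{s7.4}

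An occurrence of a word $\sigma$ as a pattern in $u$ is a subword of $u$ whose letters
have the same relative order as those of $\sigma$, including equalities. Such an
occurrence sorts the other entries of $u$ into boxes, according to how their positions
and values compare with those of the occurrence. A \emph{mesh pattern}, cf.\ \cite{BC},
is a word $\sigma$ together with a set of boxes which are required to be empty. This
includes ordinary patterns and patterns with adjacency conditions. A result of the
following kind, for a different class of permutations, appears in
\cite[Theorem~8.6]{Fe}.

\begin{corollary}\label{cor:mesh}
There is no finite set of mesh patterns such that the Kostant words are exactly the words
avoiding all of them.
\end{corollary}

\begin{proof}
Suppose that such a set exists, and choose $r\geq3$ larger than the lengths of its
members. By Theorem~\ref{thm:family}\eqref{fam1}, one of them occurs in $u^{(r)}$. This
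occurrence misses some letter $g\in\{1,\dots,r\}$. Deleting all copies of $g$ keeps the
occurrence, and empty boxes stay empty. But the resulting word is Kostant by
Theorem~\ref{thm:family}\eqref{fam2}, a contradiction.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel. Koszul duality patterns in
representation theory. J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

\bibitem[BGG]{BGG} I.~Bernstein, I.~Gelfand, S.~Gelfand. Differential operators on the
base affine space and a study of $\mathfrak{g}$-modules. In: Lie groups and their
representations, Halsted, New York, 1975, 21--64.

\bibitem[BP]{BP} S.~Billey, A.~Postnikov. Smoothness of Schubert varieties via patterns
in root subsystems. Adv. in Appl. Math. {\bf 34} (2005), 447--466.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti. Combinatorics of Coxeter groups. Graduate Texts
in Mathematics {\bf 231}, Springer, 2005.

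\bibitem[BH]{BH} B.~Boe, M.~Hunziker. Kostant modules in blocks of category $\cO_S$.
Comm. Algebra {\bf 37} (2009), 323--356.

\bibitem[BC]{BC} P.~Br\"and\'en, A.~Claesson. Mesh patterns and the expansion of
permutation statistics as sums of permutation patterns. Electron. J. Combin.
{\bf 18}(2) (2011), Paper~5.

\bibitem[Ca]{Ca} J.~Carrell. The Bruhat graph of a Coxeter group, a conjecture of
Deodhar, and rational smoothness of Schubert varieties. Proc. Sympos. Pure Math.
{\bf 56}, Part~1 (1994), 53--61.

\bibitem[Fe]{Fe} J.~Fei. Cluster geometry of universal Schubert polynomials I: geometric
bases and cluster monomials. Preprint arXiv:2608.29125.

\bibitem[FM]{FM} V.~Futorny, V.~Mazorchuk. BGG-resolution for $\alpha$-stratified modules
over simply-laced finite-dimensional Lie algebras. J. Math. Kyoto Univ. {\bf 38} (1998),
229--240.

\bibitem[HX]{HX} J.~Hu, W.~Xiao. Jantzen coefficients and radical filtrations for
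generalized Verma modules. Preprint arXiv:2004.08758.

\bibitem[Hu]{Hu} J.~Humphreys. Representations of semisimple Lie algebras in the BGG
category $\cO$. Graduate Studies in Mathematics {\bf 94}, Amer. Math. Soc., 2008.

\bibitem[Ir]{Ir} R.~Irving. Singular blocks of the category $\cO$. Math. Z. {\bf 204}
(1990), 209--224.

\bibitem[Ja]{Ja} J.~C.~Jantzen. Kontravariante Formen auf induzierten Darstellungen
halbeinfacher Lie-Algebren. Math. Ann. {\bf 226} (1977), 53--65.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig. Representations of Coxeter groups and Hecke
algebras. Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[LS]{LS} V.~Lakshmibai, B.~Sandhya. Criterion for smoothness of Schubert
varieties in $Sl(n)/B$. Proc. Indian Acad. Sci. Math. Sci. {\bf 100} (1990), 45--52.

\bibitem[MM]{MM} V.~Mazorchuk, R.~Mr{\dj}en. BGG complexes in singular blocks of category
$\cO$. arXiv:1907.04121.

\bibitem[So1]{So1} W.~Soergel. $\mathfrak{n}$-cohomology of simple highest weight modules
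on walls and purity. Invent. Math. {\bf 98} (1989), 565--580.

\bibitem[So2]{So2} W.~Soergel. Kategorie $\cO$, perverse Garben und Moduln \"uber den
Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. {\bf 3} (1990), 421--445.

\end{thebibliography}

\end{document}
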